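\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\re}{\operatorname{Re}}

\title[A Short Proof of Boundary Rigidity]{A Short Proof of Boundary Rigidity for Line-Bundle Shilov--Poisson Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M15; Secondary 32A50, 43A85}
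\keywords{Shilov--Poisson transforms, bounded symmetric domains, Graham type theorem, rank-one elements, boundary faces}

\begin{document}
\begin{abstract}
Chen and Liu determined, for all parameters, the consequences of finite boundary regularity for a line-bundle Shilov--Poisson transform on an irreducible bounded symmetric domain. We give a short proof of their full theorem. Its main ingredient is an elementary description of the polynomial maps on the cone of rank-one elements that commute with the stabilizer of a Shilov boundary point. In the most difficult case this reduces the problem to the vanishing of two constants, which we read off on a single boundary face.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Graham \cite{Graham} says that on the unit ball $\mathbb B^n$, $n\ge2$, the only Bergman-harmonic functions of class $C^n$ up to the sphere are the pluriharmonic ones. Chen and Liu \cite{ChenLiu} recently extended this phenomenon to all Shilov--Poisson transforms between homogeneous line bundles, on every irreducible bounded symmetric domain except the disk. We give a short proof of their theorem.

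On the ball, the obstruction to regularity is the singularity of a hypergeometric function; see Folland \cite{Folland}, Graham \cite{Graham}, and Ahern--Bruna--Cascante \cite{ABC}. In higher rank, pluriharmonicity theorems were obtained by Bonami--Buraczewski--Damek--Hulanicki--Jaming \cite{BBDHJ} for tube domains and by Chen--Li \cite{ChenLi} for several classical families. Xiao \cite{Xiao} proved pluriharmonicity along complex manifolds in the boundary of a classical domain. The line-bundle transforms are those of Kor\'anyi \cite{Koranyi}; see also Koufany--Zhang \cite{KZ}.

We fix an irreducible bounded symmetric domain $\Omega=G/K\subset V$ in its Harish--Chandra realization, and exclude the disk. It has dimension $n$, rank $r$, multiplicities $a,b$, and Shilov boundary $S$. We put
\[
d=\frac nr=1+b+\frac a2(r-1)>1 .
\]
Tube type means $b=0$. As usual, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

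For $\nu,s\in\C$, let $P_{\nu,s}$ be the Shilov--Poisson transform from the bundle $L^S_{\nu;s}$ over $S$ to the bundle $L^\Omega_\nu$ over $\Omega$. Sections are identified with functions by the canonical trivializations. A function is in $C^m(\Ob)$ or $C^{m,\varepsilon}(\Ob)$ if it has an extension of that class to a neighborhood of $\Ob$. For $N>0$, we let $\cR^N=C^N$ if $N$ is an integer. Otherwise $\cR^N$ consists of the functions lying in $C^{\lfloor N\rfloor,\varepsilon}$ for some $\varepsilon\in(N-\lfloor N\rfloor,1]$. The operators $\mathbb D_{L,j}$ are recalled in Section~\ref{sec:kernel}. The following is \cite[Theorem~1.1]{ChenLiu}, row for row, after a linear change of parameters.

\begin{theorem}[Chen--Liu]\label{main}
Let $F=P_{\nu,s}f$ with $f\in L^2(S,L^S_{\nu;s})$, and set
\[
\sigma=d-\frac{s+\nu}2,\qquad \theta=d-\frac{s-\nu}2 .
\]
The following statements hold.
\begin{center}
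\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{@{}lp{0.33\textwidth}p{0.57\textwidth}@{}}
\hline
&\textbf{Parameter}&\textbf{Conclusion}\\
\hline
1&$\sigma=0$&$F$ is holomorphic.\\
\hline
2&$\theta=d$, \ $\sigma\ne0$, \ $\sigma-d\notin\N_0$&
$F\in C^{\max\{0,\lceil\re\sigma\rceil\}}(\Ob)\Longrightarrow F$ is holomorphic.\\
\hline
3&$\theta=d$, \ $L=\sigma-d\in\N_0$&
$F\in\begin{cases}\cR^{d+L}(\Ob),&b=0,\\ C^{b+1+L}(\Ob),&b>0\end{cases}
\Longrightarrow\bar\partial\,\mathbb D_{L,0}F=0$.\\
\hline
4&$\sigma\in\N$, \ $\theta\in-\N_0$&$\mathbb D_{-\theta,\sigma}F=0$.\\
\hline
5&$\sigma-d\in\N_0$, \ $d-\theta\in\N$, \ $\theta\notin-\N_0$&
$F\in\cR^\sigma(\Ob)\Longrightarrow\mathbb D_{\sigma-d,\,d-\theta}F=0$.\\
\hline
6&Any other $(\sigma,\theta)$&For some $m=m(\sigma,\theta)\in\N_0$, \ $F\in C^m(\Ob)\Longrightarrow F=0$.\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The choice $\nu=s=0$ yields their Graham type theorem.

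\begin{corollary}\label{cor}
A Bergman-harmonic function on $\Omega$ is pluriharmonic if $b=0$ and it lies in $\cR^d(\Ob)$, or if $b>0$ and it lies in $C^{b+1}(\Ob)$.
\end{corollary}

The difficult row is the third. In \cite{ChenLiu} it is proved by showing that $f$ is orthogonal to a certain $K$-module. For tube domains this uses recurrence formulas for spherical polynomials. For the other domains it uses a boundary convergence theorem, the eigenvalue equation restricted to the faces, and an appendix computing the range of a Radon-type transform.

We need none of these. If the conclusion fails, one average over $K$ replaces $f$ by an explicit polynomial containing two unknown constants, not both zero (Proposition~\ref{average}). On a tube domain or a ball only one constant occurs, and a radial test shows that it vanishes. On the remaining domains, two such tests on one face show that both vanish. Covariance of the operators comes from Bol's identity \cite{Bol} in one variable, so the Faraut--Kor\'anyi expansion is not needed either.

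We keep the overall scheme of \cite{ChenLiu}: move to the origin, average over $K$, test on minimal disks, and pass to rank-one faces. The identities \eqref{radial} and \eqref{shift} also appear there. No result of that paper is assumed. Restriction of Poisson integrals to boundary components is classical \cite{Koranyi76}, and Lemma~\ref{face} adapts a limiting argument used for Berezin transforms by Arazy--Engli\v s \cite{AE}; see also \cite{KS}.

Section~\ref{sec:basic} contains the preliminaries and the averaging argument. Section~\ref{sec:radial} settles every row except the third, which occupies Sections~\ref{sec:tube} and~\ref{sec:nontube}. The proofs are assembled in Section~\ref{sec:proof}.

\section{The Poisson transform and its symmetries}\label{sec:basic}

\subsection{Jordan structure}

We use only the following standard facts; see \cite{Loos,FK,Koranyi}, and \cite{EU} for the manifold $X$.

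Write $\{x,\bar y,z\}=D(x,\bar y)z$ for the triple product, which is symmetric in $x,z$, and put $Q(x)\bar y=\frac12\{x,\bar y,x\}$. The $K$-invariant inner product on $V$ is normalized so that minimal tripotents have length one, and $\ell_\xi(z)=\ip z\xi$. The operator $D(x,\bar y)$ lies in $\mathfrak k_\C$, its adjoint is $D(y,\bar x)$, and $iD(x,\bar x)\in\mathfrak k$. The generic norm $h(z,w)$ is a $K$-invariant Hermitian polynomial in $z,\bar w$. It has no zeros on $\Omega\times\Ob$, and its powers are normalized by $h(0,w)=h(z,0)=1$.

\smallskip\noindent\emph{Peirce spaces.}
For a tripotent $c$, let $V_j(c)$, $j=0,1,2$, be the $j$-eigenspace of $D(c,\bar c)$. The Peirce rules state that
\[
\{V_j(c),\overline{V_l(c)},V_m(c)\}\subset V_{j-l+m}(c),\qquad
D(x,\bar y)=D(y,\bar x)=0\quad(x\in V_2(c),\ y\in V_0(c)).
\]
The group $K$ is transitive on ordered frames, and $S$ is the set of sums of frames. Fix a frame $e_1,\dots,e_r$ and put
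\[
e=e_1,\qquad o=e_1+\dots+e_r\in S .
\]
There is an orthogonal decomposition $V=\bigoplus_{0\le l\le m\le r}V_{lm}$, where $D(e_j,\bar e_j)$ acts on $V_{lm}$ by $\delta_{jl}+\delta_{jm}$. Here $V_{00}=0$, and for $1\le l<m$ or $l=r$ we have $V_{ll}=\C e_l$ and $\dim V_{0l}=b$, while $\dim V_{lm}=a$ for $1\le l<m\le r$.

\smallskip\noindent\emph{Rank-one elements.}
The set $X$ of nonzero multiples of minimal tripotents spans $V$. It is a single $K_\C$-orbit, hence a connected complex manifold, and $T_eX=V_2(e)\oplus V_1(e)$. For $\xi\in X$ and $y\in V$,
\begin{equation}\label{rankone}
h(\xi,y)=1-\ip\xi y,\qquad Q(\xi)\bar y=\ip\xi y\,\xi .
\end{equation}

\smallskip\noindent\emph{Faces.}
If $c$ is a tripotent of rank less than $r$, then $W=V_0(c)$ is an irreducible subtriple of rank $r-\operatorname{rank}c$. It inherits the multiplicities, inner product, and generic norm of $V$. Its domain $\Omega_W=\Omega\cap W$ satisfies $c+\Ob_W\subset\Ob$ and has Shilov boundary $S_W=\{\eta\in W:c+\eta\in S\}$. If $\operatorname{rank}c=r-1$, then $\Omega_W$ is a ball of dimension $b+1$, and
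\begin{equation}\label{ball}
D(w,\bar w)w'=\|w\|^2w'+\ip{w'}w\,w,\qquad w,w'\in W .
\end{equation}

\smallskip\noindent\emph{Automorphisms.}
Let $B(z,\bar y)=I-D(z,\bar y)+Q(z)Q(\bar y)$. Its determinant is a fixed positive power of $h(z,y)$. Where it is invertible, put $z^y=B(z,\bar y)^{-1}(z-Q(z)\bar y)$. For $x\in\Omega$, the operator $B_x=B(x,\bar x)^{1/2}$ lies in $K_\C$. If $x=\sum t_le_l$ with $t_l$ real and $t_0=0$, then $B_x^2$ acts on $V_{lm}$ by $(1-t_l^2)(1-t_m^2)$. The map
\[
g_x(z)=x+B_xz^{-x}
\]
is an automorphism of $\Omega$ with $g_x(0)=x$ and $g_x'(0)=B_x$. It is holomorphic near $\Ob$ and preserves $S$. If $du$ denotes the $K$-invariant probability measure on $S$, then
\begin{equation}\label{rules}
h(g_xz,g_xw)=\frac{h(x,x)\,h(z,w)}{h(z,-x)\,h(-x,w)},\qquad
du(g_x\omega)=\frac{h(x,x)^d}{|h(\omega,-x)|^{2d}}\,du(\omega).
\end{equation}
Finally, every function $p$ holomorphic near $\Ob$ satisfies the Cauchy--Szeg\H o formula
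\begin{equation}\label{szego}
p(z)=\int_Sh(z,\omega)^{-d}p(\omega)\,du(\omega),\qquad z\in\Omega .
\end{equation}

\subsection{The scalar kernel and the differential operators}\label{sec:kernel}

By \cite[Theorem~5.2]{Koranyi}, the transform $P_{\nu,s}$ is given in the canonical trivializations by
\begin{equation}\label{poisson}
Pf(z)=P^{\sigma,\theta}f(z)=h(z,z)^\sigma\int_Sh(z,\omega)^{-\theta}h(\omega,z)^{-\sigma}f(\omega)\,du(\omega),\qquad f\in L^2(S).
\end{equation}
Thus $P(f\circ k)=(Pf)\circ k$ for $k\in K$. Applying \eqref{szego} to $h(\cdot,z)^{-\sigma}p$ gives
\begin{equation}\label{repro}
P^{\sigma,d}p=p\qquad\text{for every holomorphic polynomial }p .
\end{equation}

In orthonormal coordinates put $\partial_v=\sum v_l\partial_l$ and $\bar\partial_v=\sum\bar v_l\bar\partial_l$. The operator $\mathcal D_q$ of \cite{ChenLiu} collects the derivatives $p^*(\partial)$, where $p^*$ is $p$ with conjugated coefficients and $p$ runs over the $K$-module $\mathcal P_{(q)}$ generated by $\ell_e^q$. These derivatives have the same span as the $\partial_\xi^q$, $\xi\in X$. Abbreviating $h(z,z)$ to $h$, one sets $\mathbb D_{L,j}F=h^j\mathcal D_{L+1}(h^{-j}F)$, and $\bar\partial$ acts on each component. Hence
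\begin{equation}\label{meaning}
\begin{aligned}
\mathbb D_{L,j}F=0&\iff\partial_\xi^{L+1}(h^{-j}F)=0&&\text{for all }\xi\in X,\\
\bar\partial\,\mathbb D_{L,0}F=0&\iff\partial_\xi^{L+1}\bar\partial_vF=0&&\text{for all }\xi\in X,\ v\in V .
\end{aligned}
\end{equation}

\subsection{Covariance and reduction to the origin}

For $F=Pf$ and $x\in\Omega$, define
\begin{align*}
F_x(z)&=h(z,-x)^{\sigma-\theta}F(g_xz),\\
f_x(\omega)&=h(x,x)^{d-\theta}h(\omega,-x)^{\sigma-d}h(-x,\omega)^{\theta-d}f(g_x\omega).
\end{align*}
Substituting $g_xz$ and $g_x\omega$ in \eqref{poisson} and using \eqref{rules}, we get
\begin{equation}\label{cov}
F_x=Pf_x,\qquad\text{and in particular}\qquad F(x)=F_x(0)=\int_Sf_x\,du .
\end{equation}
The branches of the powers agree by continuity in $x$.

From now on $\cR$ stands for any one of the spaces $C^m(\Ob)$ or $\cR^N(\Ob)$. Since $g_x$ and $h(\cdot,-x)^{\sigma-\theta}$ are holomorphic near $\Ob$, the map $F\mapsto F_x$ preserves $\cR$. Since $K$ is compact and acts linearly, so does $F\mapsto\int_K\chi(k)\,F\circ k\,dk$ for every continuous $\chi$. Here $dk$ is normalized Haar measure.

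\begin{lemma}\label{origin}
Let $x\in\Omega$, $\xi\in X$, $v\in V$ and $L,j\in\N_0$. Put $\xi'=B_x\xi$ and $v'=B_xv$. Then
\begin{enumerate}
\item[(a)] $\bar\partial_vF_x(0)=\bar\partial_{v'}F(x)$;
\item[(b)] $\partial_\xi^{L+1}F_x(0)=h(x,x)^j\,\partial_{\xi'}^{L+1}(h^{-j}F)(x)$ \ if $\sigma-\theta=L+j$;
\item[(c)] $\partial_\xi^{L+1}\bar\partial_vF_x(0)=\partial_{\xi'}^{L+1}\bar\partial_{v'}F(x)$ \ if $\sigma-\theta=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every function $U$ smooth near $x$ satisfies
\begin{equation}\label{bol}
\partial_\xi^{L+1}\bigl[h(\cdot,-x)^L\,U\circ g_x\bigr](0)=\partial_{\xi'}^{L+1}U(x).
\end{equation}
Put $\lambda=\ip\xi x$. By \eqref{rankone}, the bracket at $z=\zeta\xi$ equals
\[
(1+\lambda\zeta)^L\,U(x+\tau\xi'),\qquad \tau=\frac{\zeta}{1+\lambda\zeta}.
\]
Expand $U(x+\tau\xi')$ in powers of $\tau$ and $\bar\tau$. Terms containing $\bar\tau$ do not contribute to the coefficient of $\zeta^{L+1}$. The term $\tau^m$ becomes $\zeta^m(1+\lambda\zeta)^{L-m}$, which has degree at most $L$ if $m\le L$ and is $O(\zeta^{L+2})$ if $m>L+1$. Only $m=L+1$ contributes, and \eqref{bol} follows.

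The chain rule gives
\[
\bar\partial_vF_x(z)=h(z,-x)^{\sigma-\theta}\sum_l\overline{(g_x'(z)v)_l}\;(\bar\partial_lF)(g_xz).
\]
At $z=0$ this is (a). The conjugated factors are antiholomorphic, so \eqref{bol} with $U=\bar\partial_lF$ gives (c). For (b), use \eqref{rules} to write
\[
F_x(z)=\Bigl(\frac{h(x,x)h(z,z)}{h(-x,z)}\Bigr)^j\,h(z,-x)^L\,(h^{-j}F)(g_xz).
\]
Every nonconstant Taylor monomial of the first factor contains some $\bar z_l$. For holomorphic derivatives at $0$ it may thus be replaced by $h(x,x)^j$, and \eqref{bol} applies.
\end{proof}

As $B_x$ permutes $X$, each equation in Theorem~\ref{main} is now a statement about derivatives of the functions $F_x$ at the origin.

\subsection{Equivariant polynomials and averaging}

Let $K_o$ be the stabilizer of $o$ in $K$, with Lie algebra $\mathfrak k_o$. Part (a) of the next lemma is a case of the uniqueness of spherical polynomials \cite{FK}. Part (b) is the key to the third row.

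\begin{lemma}\label{equiv}
Let $p:V\to\C$ and $A:V\to V$ be holomorphic homogeneous polynomials of degree $q$.
\begin{enumerate}
\item[(a)] If $p$ is $K_o$-invariant, then $p(\xi)=p(e)\ip\xi o^q$ for $\xi\in X$.
\item[(b)] If $q\ge1$ and $A$ commutes with $K_o$, then there are $\alpha,\beta,\gamma\in\C$ such that
\begin{equation}\label{threeterm}
A(\xi)=\ip\xi o^{q-1}\bigl(\alpha\ip\xi o\,o+\beta\xi+\gamma D(o,\bar o)\xi\bigr),\qquad\xi\in X .
\end{equation}
If $b=0$ or $r=1$, one can take $\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=o-e$ and $W=V_0(c)=\C e\oplus V_{01}$, so that $W\setminus\{0\}\subset X$.

\emph{Step 1: a holomorphic polynomial vanishing on $K_oW$ vanishes on $X$.}
For $m\ge2$ and $y\in V_{1m}$, put $Y=D(y,\bar e_1-\bar e_m)$. The Peirce rules give
\[
Ye=y,\qquad Yo=y-y=0,\qquad Y^*o=\{e_1,\bar y,e_1\}-\{e_m,\bar y,e_m\}=0 .
\]
Hence $Y-Y^*$ and $i(Y+Y^*)$ lie in $\mathfrak k_o$, and $Y$ lies in its complexification $\mathfrak k_o^\C$. Since $T_eX=W\oplus\bigoplus_{m\ge2}V_{1m}$, the holomorphic map
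\[
\mathfrak k_o^\C\times(W\setminus\{0\})\longrightarrow X,\qquad(Z,w)\longmapsto\exp(Z)w,
\]
is a submersion at $(0,e)$. The given polynomial vanishes at $\exp(Z)w$ for $Z\in\mathfrak k_o$, hence for $Z\in\mathfrak k_o^\C$. So it vanishes on a nonempty open subset of the connected manifold $X$, and therefore on $X$.

Both sides of the asserted identities are $K_o$-equivariant. By Step~1 it suffices to verify them at $\xi=\zeta e+y$, with $\zeta\in\C$ and $y\in V_{01}$.

\emph{Step 2: the values on $W$.}
The operators $iD(w,\bar w)\in\mathfrak k$, $w\in W$, annihilate $e_2,\dots,e_r$. By \eqref{ball}, their restrictions to $W$ span $\mathfrak u(W)$. Thus every unitary map of $V_{01}$ is induced by an element of $K$ fixing the frame. Invariance under the scalar unitaries shows that $p(\zeta e+y)$ does not depend on $y$. It therefore equals $\zeta^qp(e)$, which proves (a).

The elements $\exp(i\pi D(e_m,\bar e_m))$, $m\ge2$, lie in $K_o$. Their common fixed space is $\bigl(\bigoplus_l\C e_l\bigr)\oplus V_{01}$. This space contains $W$, so it contains $A(W)$. By equivariance under the scalar unitaries of $V_{01}$, the first component of $A(\zeta e+y)$ is independent of $y$ and the second is linear in $y$. By Schur's lemma the second is a constant multiple of $\zeta^{q-1}y$. Moreover, $K_o$ contains elements that fix $e$ and permute $e_2,\dots,e_r$ arbitrarily, so $A(e)\in\C c+\C e$. Altogether,
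\[
A(\zeta e+y)=\zeta^{q-1}(\lambda_1\zeta c+\lambda_2\zeta e+\lambda_3y)
\]
for some constants $\lambda_1,\lambda_2,\lambda_3$. The right side of \eqref{threeterm} has the same form, with coefficients $\alpha$, $\alpha+\beta+2\gamma$ and $\beta+\gamma$. We can solve for $\alpha,\beta,\gamma$, and we find $\gamma=\lambda_2-\lambda_1-\lambda_3$. If $b=0$ then $\lambda_3$ is arbitrary, and if $r=1$ then $\lambda_1$ is arbitrary. In either case we may arrange that $\gamma=0$.
\end{proof}

We combine this with the usual device of averaging against a conjugate matrix coefficient.

\begin{proposition}\label{average}
Suppose that $F=Pf\in\cR$, where $f\in L^2(S)$.
\begin{enumerate}
\item[(a)] If $q\ge0$ and $\partial_\xi^qF(0)\ne0$ for some $\xi\in X$, then $P\ell_e^q\in\cR$.
\item[(b)] If $\bar\partial F(0)\ne0$, then $P\bar\ell_e\in\cR$.
\item[(c)] Let $\theta=d$ and $q\ge1$, and suppose that $\partial_\xi^q\bar\partial_vF(0)\ne0$ for some $\xi\in X$, $v\in V$. Then there is a pair $(\alpha,\gamma)\ne(0,0)$, with $\gamma=0$ if $b=0$ or $r=1$, such that
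\begin{equation}\label{phi}
\varphi_{\xi,v}(\omega)=\ell_\xi(\omega)^{q-1}\Bigl(\alpha\,\ell_\xi(\omega)\overline{\ell_v(\omega)}+\gamma\,\ip{D(\omega,\bar\omega)v}\xi\Bigr)
\end{equation}
satisfies $P\varphi_{\xi,v}\in\cR$ for all $\xi\in X$ and $v\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (c). For $\xi,v\in V$, put $T(\xi,v)=\partial_\xi^q\bar\partial_vF(0)$ and
\[
f_{\xi,v}(\omega)=\int_K\overline{T(k\xi,kv)}\,f(k\omega)\,dk .
\]
This converges for every $\omega\in S$, because $k\mapsto k\omega$ carries $dk$ to $du$. We have $f_{k\xi,kv}(k\omega)=f_{\xi,v}(\omega)$ for $k\in K$, and
\begin{equation}\label{positive}
Pf_{\xi,v}=\int_K\overline{T(k\xi,kv)}\,F\circ k\,dk\in\cR,\qquad
\partial_\xi^q\bar\partial_v(Pf_{\xi,v})(0)=\int_K|T(k\xi,kv)|^2\,dk .
\end{equation}
The number $f_{\xi,v}(o)$ is linear in $v$ and homogeneous of degree $q$ in $\bar\xi$. So it equals $\ip v{A(\xi)}$ for a map $A$ as in Lemma~\ref{equiv}(b). After renaming the constants, that lemma gives
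\[
f_{\xi,v}=\varphi_{\xi,v}+\beta\ip v\xi\,\ell_\xi^{q-1},\qquad \xi\in X,\ v\in V,
\]
at the point $o$, and hence on all of $S$ by $K$-invariance. By \eqref{repro}, the last term is its own transform. Thus $P\varphi_{\xi,v}\in\cR$. If $\alpha=\gamma=0$, then $Pf_{\xi,v}$ is holomorphic, and \eqref{positive} forces $T=0$ on $X\times V$, contrary to the hypothesis.

For (a), run the same argument with $T(\xi)=\partial_\xi^qF(0)$. Lemma~\ref{equiv}(a), applied to $\xi\mapsto\overline{f_\xi(o)}$, gives $f_\xi=\alpha\ell_\xi^q$ for $\xi\in X$. The analogue of \eqref{positive} shows that $\alpha\ne0$ and $Pf_e\in\cR$. For (b), take $T(v)=\bar\partial_vF(0)$, which is not identically zero on $X$. Lemma~\ref{equiv}(a), applied to the linear form $v\mapsto f_v(o)$, gives $f_v=\alpha\bar\ell_v$ for $v\in X$, and again $\alpha\ne0$.
\end{proof}

\section{Radial formulas and parameter analysis}\label{sec:radial}

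\subsection{Radial tests}

Let $0<t<1$ and $\rho=1-t^2$. By \eqref{rankone},
\[
Pf(te)=\rho^\sigma\int_S(1-t\bar\ell_e)^{-\theta}(1-t\ell_e)^{-\sigma}f\,du .
\]
Write $(u)_m=u(u+1)\cdots(u+m-1)$. Comparing powers of $t$ in \eqref{szego}, with $p=\ell_e^m$ and $z=te$, gives $\int_S\ell_e^m\bar\ell_e^{\,m'}du=\delta_{mm'}\,m!/(d)_m$. The binomial series and Euler's transformation \cite[15.3.3]{AS} now yield, for $q\in\N_0$,
\begin{equation}\label{radial}
\begin{aligned}
P\ell_e^q(te)&=\frac{(\theta)_q}{(d)_q}\,t^q\rho^\sigma\,\hyp(\sigma,\theta+q;d+q;1-\rho)\\
&=\frac{(\theta)_q}{(d)_q}\,t^q\rho^{d-\theta}\,\hyp(d+q-\sigma,d-\theta;d+q;1-\rho).
\end{aligned}
\end{equation}
Writing $t\bar\ell_e=1-(1-t\bar\ell_e)$ and using \eqref{repro}, we also get
\begin{equation}\label{shift}
t\,P^{\sigma,d}(\ell_e^q\bar\ell_e)(te)=t^q-P^{\sigma,d-1}\ell_e^q(te).
\end{equation}

For $N\in\mathbb R$, let $\cT^N$ be the space of functions of $\rho$ of the form
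\[
\text{polynomial}+o(\rho^N)\qquad(\rho\downarrow0).
\]
It contains the powers of $t=\sqrt{1-\rho}$ and is stable under multiplication by $t^{\pm1}$. For a function $U$ on $\Omega$, we write $U\in\cT^N$ if $U(te)\in\cT^N$. Taylor's theorem gives
\begin{equation}\label{taylor}
C^m(\Ob)\subset\cT^N\quad(m\ge N),\qquad\cR^N(\Ob)\subset\cT^N\quad(N>0).
\end{equation}

\begin{lemma}\label{gauss}
Let $C>0$, $\kappa\in\C$ and $A,B\in\C\setminus(-\N_0)$, and put $\mu=C-A-B$. If $\rho^\kappa\,\hyp(A,B;C;1-\rho)\in\cT^{\re(\kappa+\mu)}$, then $\mu\notin\N_0$ and $\kappa+\mu\in\N_0$.
\end{lemma}

\begin{proof}
The connection formulas \cite[15.3.6, 15.3.10--12]{AS} expand $\hyp(A,B;C;1-\rho)$ near $0$ as a convergent series in the functions $\rho^m$, $\rho^{\mu+m}$ and $\rho^m\log\rho$, $m\in\N_0$. The series contains the nonzero term
\[
\frac{\Gamma(C)\Gamma(-\mu)}{\Gamma(A)\Gamma(B)}\,\rho^\mu\quad\text{if }\mu\notin\N_0,\qquad
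\frac{(-1)^{\mu+1}\Gamma(C)}{\mu!\,\Gamma(A)\Gamma(B)}\,\rho^\mu\log\rho\quad\text{if }\mu\in\N_0 .
\]
A nontrivial finite combination of distinct functions $\rho^\lambda$, $\rho^\lambda\log\rho$ with $\re\lambda\le N$ is never $o(\rho^N)$. So the displayed term, multiplied by $\rho^\kappa$, must be a monomial with exponent in $\N_0$.
\end{proof}

\begin{lemma}\label{tests}
Let $q\in\N_0$ and $\sigma-d-q\notin\N_0$.
\begin{enumerate}
\item[(a)] If $j=d-\theta\in\N$, $(\theta)_q\ne0$ and $\sigma\notin\{0,\dots,j-1\}$, then $P^{\sigma,\theta}\ell_e^q\notin\cT^{\re\sigma}$.
\item[(b)] If $\sigma\ne0$, then $P^{\sigma,d}(\ell_e^q\bar\ell_e)\notin\cT^{\re\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{gauss} to the second line of \eqref{radial}, where $\kappa=j$ and $\mu=\sigma-j$. Membership in $\cT^{\re\sigma}$ would give $\sigma\in\N_0$ and $\sigma-j\notin\N_0$, which is excluded. This proves (a). Since $d>1$, part (a) applies to $\theta=d-1$, and \eqref{shift} then gives (b).
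\end{proof}

\begin{lemma}\label{param}
If $P^{\sigma,\theta}1\in\cT^N$ for every $N$, then $(\sigma,\theta)$ lies in one of the sets
\begin{equation}\label{exc}
\{\sigma=0\},\quad\{\theta=d\},\quad\{\sigma\in\N_0,\ \theta\in-\N_0\},\quad\{\sigma-d\in\N_0,\ d-\theta\in\N_0\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{radial}, the function $\psi=P1(te)=\rho^\sigma\hyp(\sigma,\theta;d;1-\rho)$ is unchanged by the involution $(\sigma,\theta)\mapsto(d-\theta,d-\sigma)$. So is the union of the sets \eqref{exc}.

Suppose that $\sigma$ or $\theta$ lies in $-\N_0$. The hypergeometric factor is then a nonzero polynomial, so the hypothesis forces $\sigma$ to be an integer and $\psi$ to be a polynomial in $\rho$. If $\sigma\ge0$, we are in the first or third set. If $\sigma<0$, the hypergeometric factor has degree at most $-\sigma$, so $\psi$ is constant. Its coefficient of $t^2$ is $\sigma(\theta/d-1)$, whence $\theta=d$.

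By symmetry, there remains the case where none of $\sigma,\theta,d-\sigma,d-\theta$ lies in $-\N_0$. Put $\mu=d-\theta-\sigma$ and apply Lemma~\ref{gauss} to both lines of \eqref{radial}. We obtain $\pm\mu\notin\N_0$, $d-\theta\in\N_0$ and $\sigma\in\N_0$. The last two conditions make $\mu$ an integer, a contradiction.
\end{proof}

\subsection{All rows except the third}

\begin{theorem}\label{easy}
Rows 1, 2, 4 and 5 of Theorem~\ref{main} hold. If $(\sigma,\theta)$ lies in none of the sets \eqref{exc}, then the conclusion of row 6 holds.
\end{theorem}

\begin{proof}
Recall that each $F_x$ is a Poisson transform with the same regularity as $F$.

\emph{Row 1.} For $\sigma=0$, the kernel in \eqref{poisson} is holomorphic in $z$.

\emph{Row 2.} Let $\cR$ be the class in the hypothesis. By Lemma~\ref{tests}(b) with $q=0$ and \eqref{taylor}, $P\bar\ell_e\notin\cR$. Proposition~\ref{average}(b) gives $\bar\partial F_x(0)=0$ for every $x$. So $F$ is holomorphic by Lemma~\ref{origin}(a).

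\emph{Row 4.} Put $L=-\theta$ and $j=\sigma$. For $\xi\in X$ and small $\zeta\in\C$,
\[
F_x(\zeta\xi)=(1-|\zeta|^2\|\xi\|^2)^\sigma\int_S(1-\zeta\bar\ell_\xi)^L(1-\bar\zeta\ell_\xi)^{-\sigma}f_x\,du .
\]
The Taylor series has no term $\zeta^{L+1}$, so $\partial_\xi^{L+1}F_x(0)=0$. Lemma~\ref{origin}(b) and \eqref{meaning} give $\mathbb D_{L,j}F=0$.

\emph{Row 5.} Put $L=\sigma-d$, $j=d-\theta$ and $q=L+1$. Then $\sigma-d-q=-1$ and $(\theta)_q\ne0$. Also $\sigma\notin\{0,\dots,j-1\}$, since otherwise $\theta=\sigma-j-L$ would be a negative integer. By Lemma~\ref{tests}(a) and \eqref{taylor}, $P\ell_e^q\notin\cR^\sigma(\Ob)$. Proposition~\ref{average}(a) gives $\partial_\xi^{L+1}F_x(0)=0$ for all $x\in\Omega$ and $\xi\in X$, and we conclude as in row 4.

\emph{Row 6.} By Lemma~\ref{param} and \eqref{taylor}, there is an $m\in\N_0$ with $P1\notin C^m(\Ob)$. If $F\in C^m(\Ob)$, then Proposition~\ref{average}(a) with $q=0$ gives $F(x)=F_x(0)=0$ for every $x$.
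\end{proof}

\section{The tube type case and the ball}\label{sec:tube}

In this section and the next,
\[
\theta=d,\qquad\sigma=d+L,\qquad L\in\N_0,\qquad q=L+1 .
\]
Since $\sigma-d-q=-1$, Lemma~\ref{tests}(b) and \eqref{taylor} give
\begin{equation}\label{singular}
P(\ell_e^q\bar\ell_e)\notin\cR^{d+L}(\Ob).
\end{equation}
This holds on every irreducible domain other than the disk, and we shall also use it on a face.

\begin{theorem}\label{tube}
Let $b=0$ or $r=1$. If $F=Pf\in\cR^{d+L}(\Ob)$, then $\bar\partial\,\mathbb D_{L,0}F=0$.
\end{theorem}

\begin{proof}
If not, then \eqref{meaning} and Lemma~\ref{origin}(c) show that some $F_x$ satisfies the hypothesis of Proposition~\ref{average}(c). Here $\gamma=0$, so $\alpha\ne0$ and $\varphi_{e,e}=\alpha\ell_e^q\bar\ell_e$. Then $P\varphi_{e,e}\in\cR^{d+L}(\Ob)$ contradicts \eqref{singular}.
\end{proof}

\section{The non-tube type case}\label{sec:nontube}

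For the present parameters, \eqref{cov} reads
\begin{equation}\label{groupform}
Pf(x)=\int_Sh(\omega,-x)^Lf(g_x\omega)\,du(\omega).
\end{equation}
For continuous $f$ the integrand is bounded uniformly in $x$, which allows us to let $x$ tend to a face.

\begin{lemma}\label{face}
Let $c$ be a tripotent and $W=V_0(c)$, with $\dim W>1$. Put $d_W=\dim W/\operatorname{rank}W$, and let $P_W$ be the transform \eqref{poisson} of $\Omega_W$ with parameters $(d_W+L,d_W)$. If $f\in C(S)$ and $F=Pf\in C(\Ob)$, then
\[
F(c+w)=P_W[f(c+\cdot)](w),\qquad w\in\Omega_W .
\]
\end{lemma}

\begin{proof}
We first treat $w=0$. The holomorphic polynomial $h(\cdot,-c)$ is nonzero, so it does not vanish identically on the Shilov boundary. As $S$ is a connected real-analytic manifold, $h(\omega,-c)\ne0$ for almost every $\omega\in S$. For such $\omega$ we have $\omega^{-tc}\to\omega^{-c}$ as $t\uparrow1$, while $B_{tc}$ tends to the orthogonal projection onto $W$. Thus $g_{tc}\omega\to c+\eta(\omega)$ with $\eta(\omega)\in W$. Since $S$ is closed, $\eta(\omega)\in S_W$. Dominated convergence in \eqref{groupform} gives
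\[
F(c)=\int_Sh(\omega,-c)^Lf(c+\eta(\omega))\,du(\omega).
\]
Replacing $f$ by $f\circ k$, with $k$ in the stabilizer $K_c$ of $c$, does not change the left side. The group $K_c$ acts isometrically on $S_W$, and transitively because $K$ is transitive on frames. Also $\int_Sh(\omega,-c)^Ldu=1$ by \eqref{szego} at $z=0$. Averaging over $K_c$ therefore yields
\begin{equation}\label{mean}
F(c)=\int_{S_W}f(c+\eta)\,du_W(\eta),
\end{equation}
where $du_W$ is the invariant probability measure on $S_W$.

Now let $w\in\Omega_W$ and $\eta\in\Ob_W$. By the Peirce rules, $D(c,\bar w)=0$, the map $Q(\bar w)$ takes values in $\overline W$, and $Q(c+\eta)=Q(\eta)$ on $\overline W$. Hence $B(c+\eta,-\bar w)=B(\eta,-\bar w)$. This operator fixes $c$, and so does $B_w$. It follows that
\[
h(c+\eta,-w)=h(\eta,-w),\qquad g_w(c+\eta)=c+g_w(\eta).
\]
Applying \eqref{mean} to $F_w=Pf_w$, we obtain
\[
F(c+w)=F_w(c)=\int_{S_W}h(\eta,-w)^Lf(c+g_w\eta)\,du_W(\eta).
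\]
By \eqref{groupform} for the domain $\Omega_W$, the right side is $P_W[f(c+\cdot)](w)$.
\end{proof}

\begin{theorem}\label{nontube}
Let $b>0$ and $r>1$. If $F=Pf\in C^{b+1+L}(\Ob)$, then $\bar\partial\,\mathbb D_{L,0}F=0$.
\end{theorem}

\begin{proof}
Suppose not. As in Theorem~\ref{tube}, we obtain $(\alpha,\gamma)\ne(0,0)$ such that all the functions \eqref{phi} satisfy $P\varphi_{\xi,v}\in C^{b+1+L}(\Ob)$. Put $c=o-e$ and $W=V_0(c)=\C e\oplus V_{01}$. Then $\Omega_W$ is a ball, with $d_W=b+1\ge2$. By Lemma~\ref{face},
\[
P_W[\varphi_{\xi,v}(c+\cdot)]\in C^{b+1+L}(\Ob_W),\qquad\xi\in X,\ v\in V .
\]

Write $\ell=\ell_e|_{S_W}$. Assume that, for some $\xi$ and $v$, the function $\varphi_{\xi,v}(c+\cdot)$ is a linear combination of $\ell^m$ and $\ell^m\bar\ell$, $0\le m\le q$. We claim that the coefficient $\lambda$ of $\ell^q\bar\ell$ is zero. Indeed, the Fourier component of degree $q-1$ under the rotations $\eta\mapsto e^{i\vartheta}\eta$ has the form $\lambda\ell^q\bar\ell+\lambda'\ell^{q-1}$, and its transform still lies in $C^{b+1+L}(\Ob_W)$. So \eqref{repro} and \eqref{singular}, applied on $\Omega_W$, give $\lambda=0$. We use this claim twice.

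First take $\xi=v=e$. For $\eta\in S_W$, the Peirce rules and \eqref{ball} give $D(c+\eta,\overline{c+\eta})e=e+\ip e\eta\eta$. Hence
\[
\varphi_{e,e}(c+\cdot)=(\alpha+\gamma)\,\ell^q\bar\ell+\gamma\,\ell^{q-1},
\]
and $\alpha+\gamma=0$.

Next, Step~1 of Lemma~\ref{equiv} shows that $\mathfrak k_o^\C e\supset V_{12}\ne0$. So there is a $k\in K_o$ such that $\xi=ke$ is close to $e$ but different from it. Then $\tau=\ip e\xi$ is neither $0$ nor $1$. Put $v=kc=o-\xi$. Since $\xi$ and $v$ are orthogonal tripotents,
\[
\ip{D(\omega,\bar\omega)v}\xi=\ip{D(v,\bar\omega)\omega}\xi=\ip\omega{D(\xi,\bar v)\omega}=0 .
\]
Both $\xi$ and $v$ lie in $V_2(o)$, which is perpendicular to $V_{01}$. Also $\ip ev=1-\tau$. Therefore
\[
\varphi_{\xi,v}(c+\cdot)=\alpha\,\bigl(\ip c\xi+\tau\ell\bigr)^q\;\overline{\bigl(\ip cv+(1-\tau)\ell\bigr)} .
\]
The claim gives $\alpha\tau^q(1-\bar\tau)=0$. Thus $\alpha=\gamma=0$, a contradiction.
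\end{proof}

\begin{remark}
For tube domains, Lemma~\ref{face} also lowers the hypothesis in row 3 from $\cR^{d+L}$ to $\cR^{1+a/2+L}$. Indeed, take $c=e_3+\dots+e_r$, so that $W$ has rank two and $d_W=1+a/2$. If the conclusion failed for a transform in $\cR^{1+a/2+L}(\Ob)$, the proof of Theorem~\ref{tube} would put $P(\ell_e^q\bar\ell_e)$ in this class. Its restriction to the face is $P_W(\ell_e^q\bar\ell_e)$, which contradicts \eqref{singular} on $\Omega_W$.
\end{remark}

\section{Proof of the main theorem and the Graham type theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Rows 1, 2, 4 and 5 are contained in Theorem~\ref{easy}. Row 3 follows from Theorem~\ref{tube} if $b=0$. It also follows from that theorem if $r=1$, since then $d=b+1$. In all other cases it is Theorem~\ref{nontube}.

For row 6, it suffices by Theorem~\ref{easy} to check that rows 1--5 cover the sets \eqref{exc}. The first set is row 1, the second is covered by rows 1--3, and the third by rows 1 and 4. A point of the fourth set with $\theta\ne d$ lies in row 5 unless $\theta\in-\N_0$. In that event $d$ is an integer, so $\sigma\in\N$ and the point lies in row 4.
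\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A Bergman-harmonic function $F$ that is continuous on $\Ob$ is the Poisson--Szeg\H o integral of $F|_S$ \cite{Inoue}. That is, $F=P^{d,d}(F|_S)$. Row 3 with $L=0$ and \eqref{meaning} give $\partial_\xi\bar\partial_vF=0$ for all $\xi\in X$ and $v\in V$. Since $X$ spans $V$, the function $F$ is pluriharmonic.
\end{proof}

\end{document}
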